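# Reifenberg's theorem in $\mathbb R^N$ for closed families of cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr M$ be a family of cones in $\mathbb R^N$ that is invariant under isometries and closed under local Hausdorff limits. We show that a closed set which is well approximated by members of $\mathscr M$ in every ball is locally the image of one of them under a bi-Hölder homeomorphism of $\mathbb R^N$. Nothing else is assumed about the cones. For finite families of polyhedral cones we obtain the optimal Hölder exponent $1-C\varepsilon^2$, and a bi-Lipschitz map when the errors are square summable. This extends and sharpens theorems of David, De Pauw and Toro and of Liang and Zhang.

## 1. Introduction

Reifenberg's Topological Disk Theorem [R], from 1960, gives local bi-Hölder parameterizations of closed sets that stay near an $n$-plane in every ball. Nearness is measured by
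$$d_{x,r}(F,F')=\frac1r\max\Big\{\sup_{z\in F\cap B(x,r)}\operatorname{dist}(z,F'),\ \sup_{z\in F'\cap B(x,r)}\operatorname{dist}(z,F)\Big\}.$$

One line of later work keeps the planes and asks for better maps. Toro [T] and David and Toro [DT, Theorem 1.13] obtained bi-Lipschitz parameterizations when the errors are square summable. Naber and Valtorta [NV] obtained rectifiability and measure bounds from an integral condition.

A second line allows singular models. David, De Pauw and Toro [DDT] treated the minimal cones of $\mathbb R^3$. They also treated products of Euclidean spaces with cones over certain geodesic nets (see also [D, Section 15]), and left a general statement open [DDT, Remark 1.3]. Badger and Lewis [BL, Problem 9.7] asked which classes of models admit such a theorem. For zero sets of harmonic polynomials, [BET] gives structure theorems and dimension bounds.

The closest result to ours is that of Liang and Zhang [LZ, Theorem 1.1]. Their models are the blow-ups of finitely many cones over simplicial complexes, of one pure dimension and subject to a "non-flat" condition on the angles. From approximation with error $\varepsilon$ they obtain the Hölder exponent $1-C\varepsilon$.

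All these parameterization theorems use polyhedral models. We show that it is enough for the models and their limits to be cones.

A *cone* is a closed set invariant under the positive dilations about one of its points. The empty set also counts as a cone. A *closed family of cones* is a family of cones in $\mathbb R^N$ that contains $\emptyset$, is invariant under all isometries (including translations), and is closed under local Hausdorff convergence. A *$(b,\gamma)$-map* is a homeomorphism $f$ of $\mathbb R^N$ such that $|f(x)-x|\le b$ for all $x$ and
$$(1+b)^{-1}|x-y|^{1+\gamma}\le |f(x)-f(y)|\le(1+b)|x-y|^{1/(1+\gamma)}\qquad\text{for }|x-y|\le1 .$$
Larger distances are controlled by the bound on $|f(x)-x|$.

**Theorem 1.1.** *Let $\mathscr M$ be a closed family of cones and let $\eta>0$. There is $\varepsilon=\varepsilon(\mathscr M,\eta)>0$ with the following property. Let $E\subset\mathbb R^N$ be closed, with $0\in E$. Suppose that for all $x\in E\cap B(0,3)$ and $0<r\le3$ there is $Z(x,r)\in\mathscr M$ with*
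$$d_{x,r}(E,Z(x,r))\le\varepsilon. \tag{1.1}$$
*Then there is an $(\eta,\eta)$-map $f$ such that*
$$f(Z(0,3))\cap B(0,2)=E\cap B(0,2). \tag{1.2}$$

Closed families are easy to build. Let $\mathscr M$ be one, and let $\mathscr K$ be a compact set of cones with vertex $0$. Suppose that $\mathscr M$ contains every limit of translates of members of $\mathscr K$ whose sets of vertices escape to infinity. Then adding the isometric images of the members of $\mathscr K$ to $\mathscr M$ gives a closed family. So the theorem covers:

- products $X\times\mathbb R^j$, where $X$ is the cone over a compact $C^1$ submanifold of a sphere, for instance the Simons cone;
- cones over finite nets of $C^1$ arcs meeting at positive angles;
- infinite families in which a singularity can fade away, such as the pairs of half-planes with a common edge and an angle in $[\pi/2,\pi]$.

The theorem also has a form that mentions no models. A *pseudotangent set* of $E$ at $x$ is a limit of sets $(E-x_j)/r_j$ with $x_j\in E$, $x_j\to x$ and $r_j\to0$. It is a *tangent set* if $x_j=x$.

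**Corollary 1.2.** *Let $E$ be closed and suppose that all its pseudotangent sets at $x\in E$ are cones. For every tangent set $T$ at $x$ and every $\eta>0$, there are $r>0$ and an $(\eta,\eta)$-map $f$ such that $f(T)$ and $(E-x)/r$ coincide in $B(0,2)$.*

Our second theorem gives sharp estimates in the polyhedral case. A *flat cone* is a finite union of convex polyhedral cones with a common vertex. For a finite set $\mathscr B$ of flat cones, let $\mathscr M(\mathscr B)$ consist of $\emptyset$ and the isometric images of the tangent cones of the members of $\mathscr B$ at all their points.

**Theorem 1.3.** *Let $\mathscr M=\mathscr M(\mathscr B)$. There are $\varepsilon_0>0$ and $C$, depending only on $\mathscr B$, with the following property. If $E$ satisfies the hypothesis of Theorem 1.1 with $\varepsilon\le\varepsilon_0$, then (1.2) holds with a $(C\varepsilon,C\varepsilon^2)$-map $f$. If moreover*
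$$J=\sup_{x\in E\cap B(0,3)}\ \sum_{k\ge0}\ \inf_{Z\in\mathscr M}d_{x,2^{-k}}(E,Z)^2<\infty,$$
*then $f$ is bi-Lipschitz, with constant $(1+C\varepsilon)e^{CJ}$.*

Every family considered in [LZ] lies in some $\mathscr M(\mathscr B)$. Thus Theorem 1.3 removes the non-flat and pure dimension conditions of [LZ], and replaces $C\varepsilon$ by $C\varepsilon^2$ in the exponent. It also extends the bi-Lipschitz theorem of [T, DT] to singular models. The order $\varepsilon^2$ is optimal, and closedness cannot be dropped from Theorem 1.1. We do not claim the quadratic rate for general closed families.

The proofs in [DDT] and [LZ] stratify $E$ and follow the faces of the model. From them we take the induction on the dimension of the spine and the argument of Lemma 2.2. A general cone has no faces, so the rest of our proof of Theorem 1.1 is different. At each scale we keep only the approximating cones, as David and Toro [DT] do with planes, and we call this data a *field*. We turn a field into a closed set, its *realization*, by alternating two operations. The first makes the field conical along an approximate spine. The second passes to a smaller scale, at which every cone has one more direction of invariance. The main step is that nearby fields have realizations which differ by a small Lipschitz perturbation of the identity. The realizations at the scales $2^{-k}$ converge to $E$, and we compose the maps between them.

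For Theorem 1.3 we put the strata in place one at a time. Normal spaces are carried along by rotations, as in [T, DT]. We choose the rotations so that they also carry the transverse cones.

Section 2 contains the facts about cones, and Section 3 two standard constructions. Fields are studied in Section 4. Theorem 1.1 and Corollary 1.2 are proved in Section 5, and Theorem 1.3 in Section 6. Section 7 gives the two examples on optimality.

## 2. Notations and geometric facts

### 2.1. Basic notations

Balls are open, and $kB$ is the ball concentric with $B$ with $k$ times its radius. Let $d_H$ be the Hausdorff distance. For closed sets $F,F'$, possibly empty, and $B=B(x,r)$, put
$$D_{x,r}(F,F')=r^{-1}d_H(F\cup B^c,\,F'\cup B^c).$$
This quantity satisfies the triangle inequality. We have $D_{x,r}\le d_{x,r}$ and $D_{x,r}(F,F+v)\le|v|/r$. If $D_{x,r}(F,F')\le a$, every point of $F\cap B(x,(1-a)r)$ is within $ar$ of $F'$. Also
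$$r'D_{y,r'}\le rD_{x,r}\qquad\text{when }B(y,r')\subset B(x,r). \tag{2.1}$$
Local Hausdorff convergence means convergence for every $D_{0,R}$. It makes the space of closed sets compact and metrizable.

For $E$ as in Theorem 1.1, set $\beta(x,r)=\min_{Z\in\mathscr M}D_{x,r}(E,Z)$. Then
$$\beta(x,r)\le2\varepsilon\qquad\text{when }B(x,r)\subset B(0,3),\ r\le1. \tag{2.2}$$
Indeed, use $Z(e,2r)$ if $B(x,r)$ contains a point $e\in E$, and use $\emptyset$ otherwise.

### 2.2. Definitions and properties of cones

Let $Z$ be a nonempty cone with vertex $p$, and put $Z^\circ=Z-p$. The set $V(Z)=\{v:Z+v=Z\}$ is a linear subspace, and its dimension is the *type* of $Z$. The set of all vertices is the *spine* $L(Z)=p+V(Z)$. We give $\emptyset$ the type $N$ and an empty spine. The only other cone of type $N$ is $\mathbb R^N$.

Fix a closed family $\mathscr M$. The set $\mathscr M_m$ of its members of type at least $m$ is compact. For $m<N$ and $Z\in\mathscr M_m$ put
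$$\delta_m(Z;x,r)=\min_{W\in\mathscr M_{m+1}}D_{x,r}(Z,W),\qquad s_m(Z)=\delta_m(Z^\circ;0,1),\qquad s_m(\emptyset)=0 .$$
We have $s_m(Z)=0$ only if $Z\in\mathscr M_{m+1}$. Indeed, if $Z^\circ$ coincides with $W$ in $B(0,1)$, then scaling shows that $Z^\circ$ is invariant under $V(W)$.

The first lemma is the usual splitting argument from dimension reduction.

**Lemma 2.1.** *For each $\delta>0$ there is $\rho\in(0,1)$ such that $\delta_m(Z;x,r)\le\delta$ whenever $m<N$, $Z\in\mathscr M_m$ and $r\le\rho\operatorname{dist}(x,L(Z))$.*

*Proof.* Otherwise there are cones $Z_j$ of one type $m$ with $\delta_m(Z_j;0,1)>\delta$, whose vertices $p_j$ nearest to $0$ tend to infinity. We may assume that $Z_j\to Z\in\mathscr M$, $V(Z_j)\to V$ and $p_j/|p_j|\to e\perp V$. The dilations about $p_j$ with ratio $1+\tau/|p_j|$ converge to the translation by $-\tau e$. So $Z$ is invariant under $V+\mathbb Re$. Hence $Z\in\mathscr M_{m+1}$, a contradiction. ∎

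**Lemma 2.2.** *For each $s>0$ there is $\Gamma$ with the following property. Let $Z,W\in\mathscr M_m$, $s_m(Z)\ge s$, $p\in L(Z)$ and $D_{p,r}(Z,W)\le t\le1/\Gamma$. Then $W$ has type $m$ and $\operatorname{dist}(p,L(W))\le\Gamma tr$. Moreover, $D_{0,1}(Z^\circ,W^\circ)$ and the angle between $V(Z)$ and $V(W)$ are at most $\Gamma t$.*

*Proof.* We may assume $t>0$. For $r'=2tr/s$ we have $D_{p,r'}(Z,W)\le s/2$, so $\delta_m(W;p,r')\ge s/2$. Thus $W$ has type $m$, and Lemma 2.1 with $\delta=s/3$ gives $\operatorname{dist}(p,L(W))\le r'/\rho$. Translating a nearest vertex of $W$ to $p$ gives the bound on $D_{0,1}(Z^\circ,W^\circ)$. For the angle, apply the distance bound at all points of $L(Z)\cap B(p,r/2)$. ∎

**Lemma 2.3.** *For each $\delta>0$ there is $s>0$ such that every nonempty $Z\in\mathscr M_m$ with $s_m(Z)\le2s$ has the following properties.*

(a) *There is $W\in\mathscr M_{m+1}$ with $L(Z)\subset L(W)$ and $D_{0,1}(Z^\circ,W^\circ)\le\delta$.*

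(b) *$\delta_m(Z;x,r)\le\delta$ for all $x$ and $r$.*

*Proof.* Suppose that (a) fails for cones $Z_j$ of type $m$ with vertex $0$ and $s_m(Z_j)\to0$. We may assume that $Z_j\to Z$ and $V(Z_j)\to V\subset V(Z)$. Then $s_m(Z)=0$, so $Z\in\mathscr M_{m+1}$. Choose rotations $R_j\to I$ with $R_jV=V(Z_j)$. The cones $R_jZ$ give a contradiction.

For (b), take $\rho$ from Lemma 2.1, and choose $s$ so that (a) holds with $\rho\delta/2$. A ball $B(x,r)$ to which Lemma 2.1 does not apply lies in $B(p,2r/\rho)$ for some $p\in L(Z)$. Now use (2.1). ∎

### 2.3. Geometric facts about flat cones

**Lemma 2.4.** *The family $\mathscr M=\mathscr M(\mathscr B)$ is closed, and finite modulo isometries. There is $\rho\in(0,1)$ such that, if $m<N$, $Z\in\mathscr M_m$ and $r\le\rho\operatorname{dist}(x,L(Z))$, then $Z$ coincides in $B(x,r)$ with a member of $\mathscr M_{m+1}$.*

*Proof.* Let $Z$ be a flat cone with vertex $0$, and let $V=V(Z)$. Since $Z=(Z\cap V^\perp)+V$, there are unit linear forms $u_1,\dots,u_n$, vanishing on $V$, whose signs ($+$, $0$ or $-$) determine membership in $Z$. The tangent cone at $p$ is flat and depends only on the signs at $p$. Its own tangent cones are tangent cones of $Z$. So $\mathscr M$ is finite modulo isometries and contains the tangent cones of its members.

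For a set $I$ of indices let $P_I=\bigcap_{i\in I}\ker u_i$. Choose $\kappa$ with $\operatorname{dist}(x,P_I)\le\kappa\max_{i\in I}|u_i(x)|$ for all $x$ and $I$, and put $T=\kappa+2$. One of the intervals $(T^jr,T^{j+1}r]$, $0\le j\le n$, contains none of the numbers $|u_i(x)|$. Let $I=\{i:|u_i(x)|\le T^jr\}$, and let $p$ be the point of $P_I$ nearest to $x$.

The ball $B(x,T^{j+1}r)$ contains $p$, and the forms with $i\notin I$ do not vanish on it. In this ball $Z$ therefore coincides with its tangent cone at $p$, placed at $p$, or with $\emptyset$. This cone is invariant under $P_I$. If $r\le T^{-n-1}\operatorname{dist}(x,V)$, then $p\notin V$, so $P_I$ is strictly larger than $V$. This gives $\rho$.

Closedness follows by downward induction on the type. Consider a convergent sequence of isometric copies of one member. If the spines stay at bounded distance from $0$ along a subsequence, the limit is another copy. Otherwise the copies coincide, in larger and larger balls, with members of higher type. ∎

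For $m<N$, let $\mathscr Q$ be either the set of cones in $\mathscr M(\mathscr B)$ of type $m$ with vertex $0$, or the Grassmannian of $m$-planes. It is a finite union of $O(N)$-orbits. We embed these compact manifolds smoothly and disjointly in a Euclidean space.

**Lemma 2.5.** *On $\mathscr Q$, $D_{0,1}$ is comparable to the Euclidean distance. For nearby $X,X'\in\mathscr Q$ there is a rotation $R(X,X')$, depending smoothly on the pair, that maps $X$ onto $X'$ and satisfies $R(X,X)=I$.*

*Proof.* Let $\mathfrak m_X\subset\mathfrak{so}(N)$ be the orthogonal complement of the Lie algebra of the stabilizer of $X$. The map $(X,\Lambda)\mapsto(X,e^\Lambda X)$, for $\Lambda\in\mathfrak m_X$ and $|\Lambda|\le t_0$, is a diffeomorphism onto a neighborhood of the diagonal if $t_0$ is small. Put $R=e^\Lambda$.

Clearly $D_{0,1}(X,e^\Lambda X)\le C|\Lambda|$. By compactness this distance is at least $c>0$ when $t_0/2\le|\Lambda|\le t_0$. Rotation invariance gives $D_{0,1}(X,e^{n\Lambda}X)\le nD_{0,1}(X,e^\Lambda X)$. Hence $D_{0,1}(X,e^\Lambda X)\ge c'|\Lambda|$ for $|\Lambda|\le t_0$. Away from the diagonal, use compactness. ∎

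## 3. Partitions of unity and some estimates

A *gauge* is a $10^{-3}$-Lipschitz function $\lambda:\mathbb R^N\to[0,1]$. We write $U=\{\lambda>0\}$ and $B_x=B(x,\lambda(x))$. Whitney's construction gives a partition of unity $\{\theta_i\}$ on $U$, of bounded overlap, with $\operatorname{supp}\theta_i\subset B_{x_i}$ and $|D^q\theta_i|\le C_q\lambda(x_i)^{-q}$.

A smooth map $u$ is *$a$-small at scale $r$* if $|D^qu|\le C_q\,a\,r^{1-q}$ for all $q\ge0$. On a ball, the scale is the radius. The constants $C_q$ in a conclusion may depend on those in the hypothesis. Smallness requirements on $a$ involve only finitely many of them.

Let $L$ be a plane with orthogonal projection $P$. A set is an *$a$-graph over $L$ in $B$* if it coincides in $B$ with the graph of an $a$-small map $P(B)\to V(L)^\perp$. For $L=\emptyset$ this means that the set misses $B$.

We can *change the base plane* as follows. Let each of $L,L'$ be an $m$-plane or empty. Suppose that each point of either one in $B(x,2r)$ is within $ar$ of the other, with $a$ small. Then an $a$-graph over $L$ in $B(x,2r)$ is an $a$-graph over $L'$ in $B(x,r)$. If $L$ meets $B(x,3r/2)$, this is the inverse function theorem. Otherwise both the set and $L'$ miss $B(x,r)$.

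The next construction is a version of the one in [N, Section 4].

**Lemma 3.1.** *Let $\mathcal I\subset U$. For $y\in\bigcup_{x\in\mathcal I}100B_x$ let $L_y$ be an $m$-plane, with projection $P_y$. Suppose that for each $x\in\mathcal I$ the plane $L_x$ meets $15B_x$, and that*
$$|P_y-P_x|\le a(x)\lambda(x)\ \text{ on }100B_x\qquad\text{for all }y\in100B_x,$$
*where $\sup a$ is small. Then there is a set $S$ which is an $a(x)$-graph over $L_x$ in $10B_x$ for every $x\in\mathcal I$. Each point of $S$ lies, for some $x\in\mathcal I$, in $20B_x$ and within $Ca(x)\lambda(x)$ of $L_x$.*

*Proof.* For $y\in\bigcup_{x\in\mathcal I}20B_x$, let $\Pi(y)$ be the spectral projection of $\sum_i\theta_i(y)(I-DP_{x_i})$ for the eigenvalues near $1$. Let $S$ be the zero set of
$$\Phi(y)=\Pi(y)\Big(y-\sum_i\theta_i(y)P_{x_i}(y)\Big).$$
On $20B_x$ the map $I-DP_x$ is injective on the range of $\Pi(y)$. So there $S$ is the zero set of $(I-DP_x)\Phi$, which differs from $y-P_x(y)$ by an $a(x)$-small map. Apply the implicit function theorem. ∎

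For $\gamma\le b$ small, the inverse of a $(b,\gamma)$-map and the composition of two such maps are $(Cb,C\gamma)$-maps.

**Lemma 3.2.** *Let $0\le\gamma\le b$ be small. Let $G_k$ be $(1+b)2^{\gamma k}$-bi-Lipschitz homeomorphisms of $\mathbb R^N$ with $G_0=\mathrm{id}$ and $|G_{k+1}-G_k|\le b2^{-k}$. Then $G=\lim G_k$ is a $(Cb,C\gamma)$-map.*

*Proof.* We have $|G-G_k|\le2b2^{-k}$. For $0<t=|x-y|\le1$ and every $k$,
$$(1+b)^{-1}2^{-\gamma k}t-4b2^{-k}\le|G(x)-G(y)|\le(1+b)2^{\gamma k}t+4b2^{-k}.$$
On the right take $2^{-k}\le t<2^{1-k}$, which gives $(1+Cb)t^{1-\gamma}$. On the left take $2^{-k}\le t^2<2^{1-k}$, which gives $(1-Cb)t^{1+2\gamma}$. So $G$ is injective and proper. It is onto, because it maps any limit point of $G_k^{-1}(y)$ to $y$. ∎

## 4. Fields of cones and their realizations

### 4.1. Fields and refinements

Given *parameters* $A\ge1$ and $t>0$, with $t$ small in terms of $A$, we write
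$$F\approx F'\text{ at }(x,r)\qquad\text{if}\qquad D_{x,r/A}(F,F')\le At .$$
By (2.1), this relation persists when $A$ or $t$ increases. Up to multiplying $A$ and $t$ by constants, it is transitive. In the same sense, it persists when $r$ is replaced by a comparable radius or $x$ is moved by at most $r/(2A)$.

In this section $c$, $C$ and all constants of comparability depend only on $N$ and $A$. In this subsection, hypotheses have parameters $(A,t)$ and conclusions have parameters $(C,Ct)$.

**Definition 4.1.** Let $0\le m\le N$.

1. An *$m$-field* $\mathbf Z$ consists of a gauge $\lambda$ and cones $Z_x\in\mathscr M_m$, $x\in U$, such that $Z_x\approx Z_y$ at $(x,\lambda(x))$ whenever $|x-y|\le\lambda(x)/A$.
2. Two $m$-fields are *close* if $\lambda/A\le\tilde\lambda\le A\lambda$ and $Z_x\approx\tilde Z_x$ at $(x,\lambda(x))$ for all $x\in U$.
3. If $g:\mathbb R^N\to\mathbb R^N$ and $\operatorname{Lip}(g-\mathrm{id})\le t$, the *push-forward* $g_*\mathbf Z$ has the gauge $\frac12\lambda\circ g^{-1}$ and the cone $Z_x+g(x)-x$ at $g(x)$.
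4. A relatively closed set $M\subset U$ is *spinal* if there are cones $X_p\in\mathscr M_m$ with vertex $0$, for $p\in M$, such that $Z_p\approx p+X_p$ at $(p,\lambda(p))$ and
$$\operatorname{dist}(q-p,V(X_p))\le t|q-p|\qquad\text{for }q\in M,\ |q-p|\le\lambda(p)/A .$$

The push-forward is a field, and it is close to $\mathbf Z$ if $|g-\mathrm{id}|\le t\lambda$. Push-forwards preserve closeness.

The field determines the cones $X_p$ up to an error $Ct$ in $D_{0,1}$. Let $p,q\in M$ with $|p-q|\le\lambda(p)/(4A)$. Then
$$q+X_q\approx Z_q\approx Z_p\approx p+X_p\approx q+X_p\quad\text{at }(q,\lambda(q)),$$
so $D_{0,1}(X_p,X_q)\le Ct$. Consequently, for every ball,
$$rD_{x,r}(p+X_p,\,q+X_q)\le Ct\,(r+|x-p|+|x-q|). \tag{4.1}$$

Write $d_M=\operatorname{dist}(\cdot,M)$. The *refinement* $\mathbf Z^M$ has the gauge $\lambda^M=\min(\lambda,10^{-3}d_M)$. If $d_M(x)\le\lambda(x)/(10A)$, its cone is $Z^M_x=p+X_p$, where $p\in M$ is nearest to $x$. Otherwise $Z^M_x=Z_x$. The definition and (4.1) give two rules, for any fixed $c_1,C_1>0$.

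**(R1)** $Z_x^M\approx Z_x$ at $(x,\lambda(x))$. If $d_M(x)\ge c_1\lambda(x)$, this also holds at $(x,\lambda^M(x))$.

**(R2)** If $p\in M$ and $|x-p|\le\min\big(C_1d_M(x),\lambda(x)/(10A)\big)$, then $Z^M_x\approx p+X_p$ at $(x,\lambda^M(x))$.

**Lemma 4.2.** *Let $M$ be spinal for $\mathbf Z$.*

(a) *$\mathbf Z^M$ is an $m$-field.*

(b) *If $\tilde{\mathbf Z}$ is close to $g_*\mathbf Z$, then $g(M)$ is spinal for $\tilde{\mathbf Z}$, and $\tilde{\mathbf Z}^{g(M)}$ is close to $g_*(\mathbf Z^M)$.*

(c) *If $K\supset M$ is spinal for $\mathbf Z$, then $K\setminus M$ is spinal for $\mathbf Z^M$, and $(\mathbf Z^M)^{K\setminus M}$ is close to $\mathbf Z^K$.*

*Proof.* Fix a small constant $c_1$. Call $x$ *near* if $d_M(x)\le c_1\lambda(x)$, and *far* otherwise.

(a) Let $|x-y|\le c\lambda^M(x)$. If $x$ is near, apply (R2) at $x$ and $y$ with the same point $p$. If $x$ is far, apply (R1) at both points.

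(b) Attach the cone $X_p$ to $g(p)$. This makes $g(M)$ spinal, and the two gauges are comparable. At far points use (R1). At near points use (R2) with $p$ and $g(p)$, together with $|g(x)-x-(g(p)-p)|\le t|x-p|$.

(c) For $p\in K\setminus M$ we have $Z^M_p\approx p+X_p$ at $(p,\lambda^M(p))$. This follows from (4.1) for $K$ if $p$ is near, and from (R1) if $p$ is far. So $K\setminus M$ is spinal.

Both fields have the gauge $\lambda^K$. If $d_K(x)\le c_1\lambda^M(x)$, a nearest point $p\in K$ is not in $M$, and both cones are $\approx p+X_p$ by (R2). Otherwise $\lambda^K(x)$ is comparable to $\lambda^M(x)$, and by (R1) it suffices to compare $Z^M_x$ with $Z^K_x$. If $x$ is near, both are $\approx q+X_q$ by (R2), where $q\in M$ is nearest to $x$. If $x$ is far, both are $\approx Z_x$ by (R1). ∎

By (b), the choices made in a refinement do not matter up to closeness.

### 4.2. Reduced fields

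In this subsection and the next, fix $m<N$ and a number $a'>0$, small in terms of $A$. Let $\rho$ and $s$ be given by Lemmas 2.1 and 2.3 for $\delta=a'$. The letter $\Gamma$ denotes constants that may depend on $A$, $\mathscr M$ and $s$. We assume that $t$ is so small that
$$\Gamma t\le\min(s,\rho^2a') \tag{4.2}$$
for each of the finitely many $\Gamma$ that occur. Conclusions about $m$-fields now have parameters $(C,\Gamma t)$. It is essential that *the first parameter never depends on $a'$, $\rho$ or $s$*.

**Definition 4.3.** An $m$-field is *reduced* if for each $x\in U$ either $s_m(Z_x)\le s+t$ or $\operatorname{dist}(x,L(Z_x))\ge\lambda(x)/A$.

**Lemma 4.4.** *Let $\mathbf Z$ be reduced. Then its push-forwards and the fields close to it are reduced. If $M$ is spinal for $\mathbf Z$, then $s_m(X_p)\le s+\Gamma t$ for all $p\in M$, and $\mathbf Z^M$ is reduced.*

*Proof.* The claim about push-forwards is clear. Suppose that $W\in\mathscr M_m$ satisfies $W\approx Z_x$ at $(x,\lambda(x))$ and $s_m(W)>s+\Gamma t$, and has a vertex within $c\lambda(x)$ of $x$. Lemma 2.2 then shows that $Z_x$ violates both alternatives of Definition 4.3. So there is no such $W$. Apply this to $W=\tilde Z_x$, and to $W=p+X_p$ with $x=p$. Finally, each cone $Z^M_x$ is either $Z_x$ or some $p+X_p$. ∎

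**Lemma 4.5.** *Every $m$-field $\mathbf Z$ has a spinal set $K$ with the following properties.*

(a) *$\mathbf Z^K$ is reduced.*

(b) *For every spinal set $M$ there is a homeomorphism $h$ of $\mathbb R^N$ such that $\operatorname{Lip}(h-\mathrm{id})\le\Gamma t$, $|h-\mathrm{id}|\le\Gamma t\lambda$, and $h(M)\cup K$ is spinal for $\mathbf Z$.*

*In (b), $M$ may have larger parameters than those used to construct $K$. The constants and $t$ then refer to the larger ones.*

*Proof.* By Lemmas 4.2(b) and 4.4 we may divide $\lambda$ by $10^3A$. Then $D_{x,100\lambda(x)}(Z_x,Z_y)\le Ct$ for $y\in100B_x$. Let
$$\mathcal I=\{x\in U: s_m(Z_x)\ge s,\ L(Z_x)\cap B_x\ne\emptyset\}.$$
By Lemma 2.2 we can apply Lemma 3.1 with $L_y=L(Z_y)$ and $a=\Gamma t$, and we get a set $S$. Let $K$ be the closure in $U$ of $\bigcup_{x\in\mathcal I}S\cap2B_x$. Each $p\in K$ lies in $S\cap3B_x$ for some $x\in\mathcal I$, and we put $X_p=Z_x^\circ$. Since $S$ is a $\Gamma t$-graph over $L(Z_x)$ in $10B_x$, the set $K$ is spinal.

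(a) Suppose first that $Z^K_y=Z_y$ and $d_K(y)>c\lambda(y)$. If $s_m(Z_y)\ge s$ and $\operatorname{dist}(y,L(Z_y))\le c\lambda(y)/2$, then $y\in\mathcal I$. So $K$ has a point within $c\lambda(y)$ of $y$, which is false. Thus the condition of Definition 4.3 holds at $y$.

Suppose next that $Z^K_y=p+X_p$, with $p\in K$ nearest to $y$, and that $s_m(X_p)>s+\Gamma t$. Lemma 2.2 gives $p\in\mathcal I$, so $K$ contains a neighborhood of $p$ in $S$. Hence $y-p$ is normal to $S$ at $p$. It follows that $\operatorname{dist}(y,p+V(X_p))\ge d_K(y)/2$.

(b) Let $c_1$ be a small constant. Let $p\in M$ have a point $p'\in K$ within $2c_1\lambda(p)$, and choose $x\in\mathcal I$ with $p'\in3B_x$. The cone $X_p$ attached to $p$ as a point of $M$ satisfies $p+X_p\approx p'+Z_x^\circ$ at $(p',\lambda(p'))$. By Lemma 2.2, $X_p$ has type $m$, and
$$\angle\big(V(X_p),V(Z_x)\big)\le\Gamma t,\qquad\operatorname{dist}(p,S)\le\Gamma t\lambda(p). \tag{4.3}$$

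Let $\pi$ be the nearest point projection to $S$. On $B_p$ it is defined and satisfies $|D\pi-DP_x|\le\Gamma t$. On $M$ define
$$u=\chi\cdot(\pi-\mathrm{id}),\qquad\chi=\min\big(1,(2-d_K/(c_1\lambda))_+\big),$$
with $u=0$ where $\chi=0$. Then $|u|\le\Gamma t\lambda$.

We claim that $|u(p)-u(q)|\le\Gamma t|p-q|$ on $M$. If $|p-q|\ge c\lambda(p)$, this follows from the bound on $|u|$. Otherwise $|\chi(p)-\chi(q)|\le C|p-q|/\lambda(p)$, and we may assume $\chi(p)>0$. By (4.3) and the spinal condition, $q-p$ is within $\Gamma t|q-p|$ of $V(Z_x)$. So $\pi-\mathrm{id}$ changes by at most $\Gamma t|p-q|$ from $p$ to $q$. The claim follows.

Extend each coordinate of $u$ to $\mathbb R^N$ with the same Lipschitz constant, truncate it between $\pm\Gamma t\lambda$, and put $h=\mathrm{id}+u$. Then $h(M)$ is spinal by Lemma 4.2(b). It remains to check pairs $h(p)\in h(M)$, $q\in K$ at distance at most $c_1\lambda(p)/2$. For these $\chi(p)=1$, so both points lie on the graph $S\cap10B_x$. Its chords and tangent planes make angles at most $\Gamma t$ with $V(Z_x)$. The spaces $V(X_p)$ and $V(X_q)$ do too, by (4.3) and because $V(X_q)$ is nearly tangent to $S$ at $q$. So the union is spinal. ∎

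### 4.3. Simplification

A reduced $m$-field looks like an $(m+1)$-field at a smaller scale. We need to choose that scale in a stable way. Let $w(v)=\min(1,(2-v/a')_+)$. For $Z\in\mathscr M_m$ put
$$e(Z,x,\tau)=\sup_{B(y,r')\subset B(x,\tau)}\delta_m(Z;y,r'),\qquad\ell(Z,x,r)=\int_0^rw\big(e(Z,x,\tau)\big)\,d\tau .$$
The integrand is nonincreasing, and $e(Z,y,\tau)\le e(Z,x,\tau+|x-y|)$. This gives:

**(L1)** $\ell$ is $1$-Lipschitz in $x$ and in $r$. For $0<\theta\le1$ we have $\theta\ell(Z,x,r)\le\ell(Z,x,\theta r)\le\ell(Z,x,r)\le r$. For $\tau<\ell(Z,x,r)$ we have $\delta_m(Z;x,\tau)\le2a'$.

Call $Z$ *tame* in $B(x,r)$ if $s_m(Z)\le2s$ or $\operatorname{dist}(x,L(Z))\ge2r$. By Lemmas 2.1 and 2.3, we then have $\delta_m\le a'$ on all sub-balls of radius at most $\rho r$. Hence:

**(L2)** If $Z$ is tame in $B(x,r)$, then $\ell(Z,x,r)\ge\rho r$. If $s_m(Z)\le2s$, then $\ell(Z,x,r)=r$.

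**(L3)** If $Z,W$ are tame in $B(x,r)$ and $D_{x,r}(Z,W)\le\rho^2a'/10$, then $|\ell(Z,x,r)-\ell(W,x,r)|\le\rho r/10$.

To see (L3), note that only sub-balls of radius greater than $\rho r$ affect the integrands. On those, the two values of $\delta_m$ differ by at most $\rho a'/10$.

Let $\mathbf Z$ be reduced. Put $\ell(x)=\ell(Z_x,x,\lambda(x)/(10A))$ on $U$, and $\ell=0$ elsewhere. By (L1)–(L3) and (4.2), $\ell(y)\ge\frac9{10}\ell(x)-2|x-y|$ when $|x-y|\le\ell(x)$. Therefore the gauge
$$\lambda'(x)=\inf_y\big(\tfrac12\ell(y)+10^{-3}|x-y|\big)$$
lies between $10^{-4}\ell$ and $\ell/2$. In particular $c\rho\lambda\le\lambda'\le\lambda/20$. By (L1) we can choose $Z'_x\in\mathscr M_{m+1}$ with
$$D_{x,\lambda'(x)}(Z_x,Z'_x)\le2a'. \tag{4.4}$$
These data form the *simplification* $\mathbf Z'$.

**Lemma 4.6.** *Let $\mathbf Z$ be reduced. The following statements hold with parameters $(C,Ca')$.*

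(a) *$\mathbf Z'$ is an $(m+1)$-field.*

(b) *If $\tilde{\mathbf Z}$ is close to $g_*\mathbf Z$, then $\tilde{\mathbf Z}'$ is close to $g_*(\mathbf Z')$.*

(c) *If $M$ is spinal for $\mathbf Z$, then it is spinal for $\mathbf Z'$, and $(\mathbf Z^M)'$ is close to $(\mathbf Z')^M$.*

*Proof.* By (4.2), an error $\Gamma t\lambda$ is at most $a'\lambda'$. With (4.4) this proves (a). It also proves (b), because the two gauges in (b) are comparable: apply (L2) and (L3) in a ball of radius $c\lambda(x)$, and then (L1).

(c) By Lemma 4.4, $s_m(X_p)\le2s$ for all $p\in M$. Lemma 2.3 gives cones $X'_p\in\mathscr M_{m+1}$ with vertex $0$ such that $V(X_p)\subset V(X'_p)$ and $D_{0,1}(X_p,X'_p)\le a'$.

If $p\in M$ and $|x-p|\le\lambda(x)/(10A)$, then $Z_x\approx p+X_p$ at $(x,\lambda(x))$. So (L1)–(L3) give
$$\lambda'(x)\ge c\lambda(x),$$
with no factor $\rho$. Taking $x=p$, we see that the cones $X'_p$ make $M$ spinal for $\mathbf Z'$.

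Let $c_1$ be a small constant. Suppose that $0<d_M(x)\le c_1\lambda(x)$, so that $Z^M_x=p+X_p$ for a nearest point $p$. The gauge of $(\mathbf Z^M)'$ at $x$ is comparable to $d_M(x)$ by (L2). So is the gauge of $(\mathbf Z')^M$, by the last display. At that scale both cones are within $Ca'$ of $p+X_p$.

Suppose instead that $d_M(x)>c_1\lambda(x)$. By (R1) and (L1)–(L3), both gauges are comparable to $\lambda'(x)$. By (R1) and (4.4), both cones are $\approx Z_x$ at $(x,\lambda'(x))$ with parameters $(C,Ca')$. ∎

### 4.4. Realizations

**Definition 4.7.** The *realization* of an $N$-field is $U^c\cup\{x\in U:Z_x=\mathbb R^N\}$. For $m<N$, a *realization* of an $m$-field $\mathbf Z$ is a realization of $(\mathbf Z^K)'$, where $K$ is constructed as in Lemma 4.5.

An $N$-field is locally constant, so realizations are closed. A realization contains the zero set of the gauge, and it contains $K$.

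We now fix the parameters. At level $m$ they will be $(A_m,A_ma_m)$, and we use Sections 4.2 and 4.3 with $a'=a_{m+1}$.

Put $A_0=4$. The proof below applies the preceding lemmas a bounded number of times at each level. Choose $A_{m+1}$ so large that all the resulting $(m+1)$-fields, spinal sets and relations have parameters $(A_{m+1},A_{m+1}a_{m+1})$. By our conventions, $A_{m+1}$ depends only on $A_m$ and $N$.

With the $A_m$ fixed, let $a_N=\eta$ be small. Then choose $a_{N-1},\dots,a_0$, in this order, so that (4.2) holds at each level.

**Proposition 4.8.** *Let $Y,\tilde Y$ be realizations of $m$-fields $\mathbf Z,\tilde{\mathbf Z}$. Assume, with the parameters of level $m$, that either*

(i) *$\tilde{\mathbf Z}$ is close to $g_*\mathbf Z$, or*

(ii) *$\tilde{\mathbf Z}$ is close to $\mathbf Z^M$ for a spinal set $M$; in this case put $g=\mathrm{id}$.*

*Then there is a homeomorphism $G$ of $\mathbb R^N$ with*
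$$G(Y)=\tilde Y,\qquad\operatorname{Lip}(G-\mathrm{id})\le C\eta,\qquad|G-g|\le C\eta\lambda .$$

*Proof.* We use downward induction on $m$. For $m=N$, two cones related by $\approx$ are equal, and a spinal set lies in $\{x:Z_x=\mathbb R^N\}$. So $G=g$ works.

Let $m<N$. For reduced $m$-fields whose gauges are at most $C\lambda$, write $\mathbf F\sim\tilde{\mathbf F}$ if any realizations of $\mathbf F'$ and $\tilde{\mathbf F}'$ are related by a homeomorphism $G$ with $\operatorname{Lip}(G-\mathrm{id})\le C\eta$ and $|G-\mathrm{id}|\le C\eta\lambda$. Up to the value of $C$, this relation is symmetric and transitive.

Let $\mathbf F$ be reduced. Lemmas 4.4 and 4.6 and the induction hypothesis give $\mathbf F\sim\tilde{\mathbf F}$ in two cases:

- $\tilde{\mathbf F}$ is close to a refinement of $\mathbf F$;
- $\tilde{\mathbf F}$ is close to $h_*\mathbf F$, where $\operatorname{Lip}(h-\mathrm{id})\le\Gamma t$ and $|h-\mathrm{id}|\le\Gamma t\lambda$.

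Let $K,\tilde K$ be the spinal sets used to define $Y,\tilde Y$. For any set $M$ spinal for $\mathbf Z$, take $h$ from Lemma 4.5(b) and put $K^*=h(M)\cup K$. By Lemma 4.2(c), $\mathbf Z^{K^*}$ is close to a refinement of $\mathbf Z^K$. So it is reduced, and
$$\mathbf Z^{K^*}\sim\mathbf Z^K. \tag{4.5}$$
By Lemma 4.2, $\mathbf Z^{h(M)}$ is close to $h_*(\mathbf Z^M)$, and $\mathbf Z^{K^*}$ is close to a refinement of $\mathbf Z^{h(M)}$. Therefore
$$\text{if $\mathbf Z^M$ is reduced, then}\quad\mathbf Z^M\sim\mathbf Z^{h(M)}\sim\mathbf Z^{K^*}\sim\mathbf Z^K. \tag{4.6}$$

In case (i), the set $M=g^{-1}(\tilde K)$ is spinal for $\mathbf Z$, and $g_*(\mathbf Z^M)$ is close to $\tilde{\mathbf Z}^{\tilde K}$. So $\mathbf Z^M$ is reduced. By (4.6) we can map $Y$ to a realization of $(\mathbf Z^M)'$. By Lemma 4.6(b) and the induction hypothesis, we can map that realization to $\tilde Y$. The composition has the required bounds.

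In case (ii), form $h$ and $K^*$ from the given $M$. The field $h_*\tilde{\mathbf Z}$ is close to $\mathbf Z^{h(M)}$. By Lemma 4.2, the set $\tilde M=h^{-1}(K^*)\setminus M$ is spinal for $\tilde{\mathbf Z}$, and $h_*(\tilde{\mathbf Z}^{\tilde M})$ is close to $\mathbf Z^{K^*}$. In particular $\tilde{\mathbf Z}^{\tilde M}$ is reduced. Applying (4.6) to $\tilde{\mathbf Z}$, and then (4.5), we get
$$\tilde{\mathbf Z}^{\tilde K}\sim\tilde{\mathbf Z}^{\tilde M}\sim\mathbf Z^{K^*}\sim\mathbf Z^K .$$
This is the conclusion. ∎

**Lemma 4.9.** *Let $Y$ be a realization of an $m$-field, and let $x\in U$.*

(a) *If $x\in Y$, then $\operatorname{dist}(x,Z_x)\le C\eta\lambda(x)$.*

(b) *If $\operatorname{dist}(x,Z_x)\le\lambda(x)/(2A_m)$, then $\operatorname{dist}(x,Y)\le3\lambda(x)$.*

*Proof.* Both claims are clear for $m=N$, and we argue downward. Let $\mathbf W=(\mathbf Z^K)'$, with gauge $\mu\le\lambda/20$.

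(a) If $x\in K$, use $Z_x\approx x+X_x$. Otherwise $\operatorname{dist}(x,W_x)\le C\eta\mu(x)$ by induction. Now use (4.4) and (R1).

(b) Take $y\in Z_x$ with $|y-x|\le\lambda(x)/(2A_m)$. If $d_K(y)\le\lambda(y)$, we are done, since $K\subset Y$. Otherwise $Z^K_y=Z_y$ and $\mu(y)\ge c\rho\lambda(y)$. Since $\operatorname{dist}(y,Z_y)\le Ca_m\lambda(y)$, (4.2) and (4.4) give $\operatorname{dist}(y,W_y)\le3a_{m+1}\mu(y)$. By induction, $\operatorname{dist}(y,Y)\le3\mu(y)$. ∎

## 5. Construction of $f$ for a closed family

*Proof of Theorem 1.1.* It suffices to find a $(C\eta,C\eta)$-map, for small $\eta$. Fix the parameters as in Section 4.4, and put $Z=Z(0,3)$. For $k\ge0$ let
$$\lambda_k(x)=10^{-3}\min\big(1,\ 2^{-k}+\operatorname{dist}(x,B(0,2.2))\big).$$
For $|x|<2.5$, use (2.2) to choose $Z^k_x\in\mathscr M$ with $D_{x,3\lambda_k(x)}(E,Z^k_x)\le2\varepsilon$. For $|x|\ge2.5$, put $Z^k_x=Z$.

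Since $\lambda_k\ge3\cdot10^{-4}$ outside $B(0,2.5)$, we have $D_{x,3\lambda_k(x)}(E,Z^k_x)\le C\varepsilon$ for all $|x|\le2.7$. So these data are $0$-fields $\mathbf Z^k$, and $\mathbf Z^{k+1}$ is close to $\mathbf Z^k$, with parameters $(4,C\varepsilon)$. Choose $\varepsilon$ with $C\varepsilon\le a_0$.

Let $Y_k$ be a realization of $\mathbf Z^k$. By Lemma 4.9,
$$\operatorname{dist}(\cdot,E)\le2^{-k}\ \text{ on }Y_k\cap B(0,2.2),\qquad\operatorname{dist}(\cdot,Y_k)\le2^{-k}\ \text{ on }E\cap B(0,2.2). \tag{5.1}$$
Proposition 4.8 gives homeomorphisms $g_k$ with $g_k(Y_k)=Y_{k+1}$, $\operatorname{Lip}(g_k-\mathrm{id})\le C\eta$ and $|g_k-\mathrm{id}|\le C\eta\lambda_k$.

Fix a smooth cutoff $\chi$, supported in $B(0,2.2)$ and equal to $1$ on $B(0,2.15)$. Put $F_0=\mathrm{id}$ and
$$F_{k+1}=\big(\mathrm{id}+\chi\cdot(g_k-\mathrm{id})\big)\circ F_k.$$
By Lemma 3.2, $F=\lim F_k$ is a $(C\eta,C\eta)$-map. For $x\in B(0,2.1)$ the points $F_k(x)$ stay in $B(0,2.15)$, so $x\in Y_0$ if and only if $F_k(x)\in Y_k$. We claim that
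$$x\in Y_0\iff F(x)\in E\qquad\text{for }x\in B(0,2.05). \tag{5.2}$$
The direct implication follows from (5.1). Conversely, let $F(x)\in E$. By (5.1) there are $y_k\in Y_k$ with $y_k\to F(x)$. For large $k$ the points $x_k=F_k^{-1}(y_k)$ lie in $Y_0$, and $F(x_k)\to F(x)$. Hence $x_k\to x$, and $x\in Y_0$.

Repeat the construction with $Z$ in place of $E$, using the constant cone $Z$ and the same gauges. We get $\tilde Y_0$ and $\tilde F$, which satisfy (5.2) with $Z$ in place of $E$. The two fields with $k=0$ are close, so Proposition 4.8 gives a map $G$ with $G(\tilde Y_0)=Y_0$. Then $f=F\circ G\circ\tilde F^{-1}$ is a $(C\eta,C\eta)$-map that satisfies (1.2). ∎

**Remark 5.1.** Suppose that $\rho$ and $s$ in Lemmas 2.1 and 2.3 can be chosen independently of $\delta$. Then (4.2) is a linear condition on $a_m$ and $a_{m+1}$. So Theorem 1.1 holds with $\eta=C\varepsilon$, even if the family is infinite.

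*Proof of Corollary 1.2.* Consider all limits of $(E-x_j)/r_j$ with $x_j\in\mathbb R^N$, $x_j\to x$ and $r_j\to0$. Each is empty or a translate of a pseudotangent set, and hence is a cone. These limits form a translation invariant set, which is closed by a diagonal argument. Their images under $O(N)$, together with $\emptyset$, form a closed family $\mathscr M$.

By compactness, for each $\varepsilon$ the set $(E-x)/r$ satisfies (1.1) for all small $r$. Along the sequence that defines $T$, we can take $Z(0,3)=T$. Apply Theorem 1.1. ∎

## 6. Construction of $f$ for flat cones

In this section $\mathscr M=\mathscr M(\mathscr B)$, and constants may depend on $\mathscr B$. By finiteness, Lemma 2.2 applies to all cones of type $m<N$ with a fixed constant. When $m$ is fixed and $W\in\mathscr M_m$, we write $L^m(W)$ for $L(W)$ if $W$ has type $m$, and for $\emptyset$ otherwise.

### 6.1. Aligning two spines

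A *frame* on an $m$-manifold $S$ is a smooth map $p\mapsto X_p\in\mathscr Q$ with $V(X_p)=T_pS$. If $\mathscr Q$ is the Grassmannian, the only frame is $X_p=T_pS$.

**Lemma 6.1.** *Let $\lambda$ be a gauge, let $O\subset U$ be open, and let $S,S'$ be $m$-manifolds with frames $X,X'$. Suppose that for each $x\in O$ both are $a(x)$-graphs in $10B_x$ over the same $L_x$, where $\sup a$ is small. Suppose also that on these graphs $\lambda(x)(X-X^x)$ and $\lambda(x)(X'-X^x)$ are $a(x)$-small, for some constant $X^x\in\mathscr Q$. Then there is a smooth map $h$ on $O$ with the following properties, for $x\in O$.*

(a) *$|D^q(h-\mathrm{id})(x)|\le C_qa(x)\lambda(x)^{1-q}$ for all $q\ge0$, and $h=\mathrm{id}$ near $x$ if $\operatorname{dist}(x,S)\ge\lambda(x)$.*

(b) *$x\in S$ if and only if $h(x)\in S'$. In that case $Dh(x)$ maps $X_x$ onto $X'_{h(x)}$, and it maps the normal space of $S$ isometrically onto that of $S'$.*

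(c) *$\|Dh(x)^{\pm1}\|\le1+Ca(x)^2+Ca(x)\operatorname{dist}(x,S)/\lambda(x)$.*

*Proof.* Let $\pi,\pi'$ be the nearest point projections to $S,S'$. For $z\in B_x$ with $\operatorname{dist}(z,S)<\lambda(z)$, put $p=\pi(z)$ and
$$H(z)=\pi'(p)+R\big(X_p,X'_{\pi'(p)}\big)(z-p),$$
with $R$ from Lemma 2.5. A partition of unity for the gauge $\lambda/10$ gives a cutoff $\chi$ with $|D^q\chi|\le C_q\lambda^{-q}$, equal to $1$ where $\operatorname{dist}(\cdot,S)\le\lambda/2$ and to $0$ where $\operatorname{dist}(\cdot,S)\ge0.9\lambda$. Set $h=\mathrm{id}+\chi\cdot(H-\mathrm{id})$.

Write $a=a(x)$. The map $h-\mathrm{id}$ is $a$-small on $B_x$, which gives (a). Also $h$ is injective on $B_x$, and $h(S\cap B_x)=\pi'(S\cap B_x)$ contains $S'\cap\frac12B_x$.

At $p\in S\cap B_x$, the derivative $Dh(p)$ equals $R$ on the normal space. On $T_pS$ it equals $D\pi'(p)$, which is an isomorphism onto $T_{h(p)}S'$. The cones $X_p$ and $X'_{h(p)}$ are invariant under translation along these tangent planes, so (b) follows.

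We have $D\pi'(p)=(I-\mathcal A)^{-1}P'$. Here $P'$ is the projection onto $T_{h(p)}S'$, and $\mathcal A$ is the shape operator of $S'$ for the normal vector $p-\pi'(p)$. This vector has length at most $Ca\lambda$ and the curvature is at most $Ca/\lambda$, so $\|\mathcal A\|\le Ca^2$. The two tangent planes make an angle at most $Ca$, so $P'$ changes lengths on $T_pS$ by a factor between $1-Ca^2$ and $1$. Thus $\|Dh(p)^{\pm1}\|\le1+Ca^2$. Now (c) follows from $|D^2h|\le Ca/\lambda$. ∎

If $O=U$, we extend $h$ by the identity. Then $\operatorname{Lip}(h-\mathrm{id})\le C\sup a$, so $h$ is a homeomorphism of $\mathbb R^N$.

### 6.2. The inductive statement

Let $\rho$ be as in Lemma 2.4. Put $\sigma=\rho/1200$, $R_m=\frac52-\frac m{2N}$ and $\Omega_m=B(0,R_m)$. For $m=0,\dots,N$ we construct a map $F_m$ and a gauge $\lambda\le10^{-5}\sigma^m/N$ such that $Y=F_m(Z(0,3))$ satisfies the following.

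**(M1)** $F_m$ is a $(C\varepsilon,C\varepsilon^2)$-map, and it is $(1+C\varepsilon)e^{CJ}$-bi-Lipschitz if $J<\infty$. Also $\Omega_m\setminus U\subset E\cap Y$.

**(M2)** For $x\in\Omega_m\cap U$ and $0<r\le300\lambda(x)$, there is $W\in\mathscr M_m$ with $D_{x,r}(E,W)\le C\beta(x,\sigma^{-m}r)$.

**(M3)** For $x\in\Omega_m\cap U$ there are $W\in\mathscr M_m$ and $\varphi:300B_x\to\mathbb R^N$ such that $\varphi-\mathrm{id}$ is $\varepsilon$-small, $Y\cap300B_x=\varphi^{-1}(W)$, and $D_{x,300\lambda(x)}(E,W)\le C\varepsilon$.

For $m=0$, take $F_0=\mathrm{id}$ and $\lambda=10^{-5}/N$.

The case $m=N$ gives Theorem 1.3, with $f=F_N$. Indeed, $\Omega_N=B(0,2)$. Let $x\in\Omega_N\cap U$. Each cone in (M2) and (M3) is $\emptyset$ or $\mathbb R^N$. The cones for comparable radii agree, so they all agree. If they are $\mathbb R^N$, then $x\in E\cap Y$. If they are $\emptyset$, then $x\notin E\cup Y$. The other points of $\Omega_N$ are covered by (M1).

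We now assume (M1)–(M3) for some $m<N$, and pass to $m+1$.

### 6.3. Construction of $F_{m+1}$

Put $\lambda_k=2^{-k}\min(\lambda,10^{-3}\operatorname{dist}(\cdot,\Omega_m^c))$. These gauges are positive exactly on $U_0=U\cap\Omega_m$, and $\lambda_0=\lambda$ on $B(0,R_m-0.1/N)$. For $x\in U_0$, let $Z^k_x$ be given by (M2) with $r=300\lambda_k(x)$. Put
$$\alpha_k(x)=\beta\big(x,500\sigma^{-m}\lambda_k(x)\big)\le2\varepsilon .$$
For $y\in B(x,100\lambda_k(x))$, the cones $Z^k_y$ and $Z^{k+1}_x$ are within $C\alpha_k(x)$ of $Z^k_x$ in that ball.

Apply Lemma 3.1, with the gauge $\lambda_k$, to the set $\mathcal I$ of points $x$ for which $L^m(Z^k_x)$ meets $B(x,15\lambda_k(x))$. Its hypothesis holds by Lemma 2.2, and we get a set $S_k$. The last assertion of Lemma 3.1 shows that $S_k$ misses $B(x,10\lambda_k(x))$ when $x\notin\mathcal I$. So for every $x\in U_0$, the set $S_k$ is an $\alpha_k(x)$-graph over $L^m(Z^k_x)$ in $B(x,10\lambda_k(x))$. In particular it is closed in $U_0$, and each $p\in S_k$ is within $C\varepsilon\lambda_k(p)$ of $E$.

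Let $\mathscr Q$ be the set of cones in $\mathscr M$ of type $m$ with vertex $0$. For $p\in S_k$, let $\Xi(p)$ be the point of $\mathscr Q$ nearest to the Euclidean average $\sum_i\theta_i(p)(Z^k_{x_i})^\circ$. Define a frame by
$$X^k_p=R\big(V(\Xi(p)),T_pS_k\big)\,\Xi(p).$$
By Lemmas 2.2 and 2.5, $\lambda_k(x)(X^k-(Z^k_x)^\circ)$ is $\alpha_k(x)$-small on the graph at $x$.

After a change of base plane, Lemma 6.1 applies to $S_k$ and $S_{k+1}$, with the gauge $\lambda_{k+1}$, $O=U_0$ and $a=\alpha_k$. It gives homeomorphisms $h_k$ with $h_k(S_k)=S_{k+1}$. Put $G_0=\mathrm{id}$ and $G_{k+1}=h_k\circ G_k$.

We also need to move $Y$ into position. Let $S_*$ be the set of points of $Y\cap U_0$ at which the tangent cone of $Y$ has type $m$. By Lemma 2.4, in a chart from (M3) it is $\varphi^{-1}(L^m(W))$. By Lemma 2.2 and a change of base plane, Lemma 6.1 applies to $S_*$ and $S_0$, framed by their tangent planes, with $O=U\cap B(0,R_m-0.1/N)$ and $a=\varepsilon$.

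Multiply the displacement of the resulting map by a smooth cutoff, supported in $B(0,R_m-0.1/N)$ and equal to $1$ on $B(0,R_m-0.2/N)$. Extend by the identity. This gives a $(1+C\varepsilon)$-bi-Lipschitz homeomorphism $\bar h$ that moves points by at most $C\varepsilon\lambda$. Put
$$Y_0=\bar h(Y),\qquad Y_k=G_k(Y_0),\qquad\Omega'=B(0,R_m-0.3/N).$$
For $x\in\Omega'\cap U$, composing the chart of (M3) with $\bar h^{-1}$ gives a map $\varphi$ on $100B_x$, with $\varphi-\mathrm{id}$ $\varepsilon$-small, such that
$$Y_0\cap100B_x=\varphi^{-1}(W),\qquad S_0\cap100B_x=\varphi^{-1}(L^m(W)). \tag{6.1}$$

Define $G=\lim G_k$ and
$$F_{m+1}=G\circ\bar h\circ F_m,\qquad\Sigma=G(S_0),\qquad\mu=\min(\lambda_0,\operatorname{dist}(\cdot,\Sigma)).$$
The new gauge is $\sigma\mu$.

### 6.4. Proof of (M1) for $m+1$

Let $z\in U_0$, $z_k=G_k(z)$ and $t_k=\operatorname{dist}(z_k,S_k)/\lambda_k(z_k)$. The map $h_k$ is $(1+C\varepsilon)$-bi-Lipschitz, sends $S_k$ onto $S_{k+1}$, and moves points by at most $C\varepsilon\lambda_k$. Hence $t_{k+1}\ge\frac32t_k$. So the numbers $t_k$ that are less than $1$ have sum at most $3$. For the other $k$ we have $Dh_k(z_k)=I$. Lemma 6.1(c) gives
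$$\|DG_n(z)^{\pm1}\|\le\exp\Big(C\varepsilon+C\sum_{k<n,\ t_k<1}\alpha_k(z_k)^2\Big). \tag{6.2}$$
The sum is at most $4\varepsilon^2n$, and $G_n$ is the identity outside $U_0$. Integrating along segments, we find that $G_n$ is $(1+C\varepsilon)2^{C\varepsilon^2n}$-bi-Lipschitz. By Lemma 3.2, $G$ is a $(C\varepsilon,C\varepsilon^2)$-map.

Next let $j$ be the largest index in the sum (6.2), if there is one. There is $e\in E\cap B(0,3)$ within $2\lambda_j(z)$ of $z_j$, and then $|z_k-e|\le3\lambda_k(z)$ for all $k\le j$. Let $r_k$ be the least power of $2$ that is at least $600\sigma^{-m}\lambda_k(z)$. By (2.1), $\alpha_k(z_k)\le C\beta(e,r_k)$ for $k\le j$. The $r_k$ are distinct and less than $1$, so the sum in (6.2) is at most $CJ$. Thus every $G_n$, and hence $G$, is $(1+C\varepsilon)e^{CJ}$-bi-Lipschitz.

It remains to consider the points of $\Omega_{m+1}$ where $\mu=0$. They lie outside $U$ or in $\Sigma$. Points outside $U$ are not moved, so the old (M1) applies to them. We have $\Sigma\subset E$, because the points of $S_k$ are within $C\varepsilon2^{-k}$ of $E$. Finally $\Sigma\cap\Omega_{m+1}\subset G(Y_0)$ by (6.1).

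### 6.5. Proof of (M2) for $m+1$

The map $G\circ G_k^{-1}$ sends $S_k$ onto $\Sigma$ and moves points by at most $C\varepsilon\lambda_k$. Therefore, on $U_0$,
$$\big|\min(\operatorname{dist}(\cdot,\Sigma),10\lambda_k)-\min(\operatorname{dist}(\cdot,S_k),10\lambda_k)\big|\le C\varepsilon\lambda_k. \tag{6.3}$$

Let $x\in\Omega_{m+1}$ and $0<r\le300\sigma\mu(x)=\rho\mu(x)/4$. Choose $k$ with $r/\rho\le\lambda_k(x)<2r/\rho$. Then $\operatorname{dist}(x,\Sigma)\ge2\lambda_k(x)$, so (6.3) gives $\operatorname{dist}(x,L^m(Z^k_x))\ge\lambda_k(x)\ge r/\rho$. By Lemma 2.4, $Z^k_x$ coincides in $B(x,r)$ with some $W\in\mathscr M_{m+1}$. By (2.1),
$$D_{x,r}(E,W)\le C\beta(x,300\sigma^{-m}\lambda_k(x))\le C\beta(x,\sigma^{-m-1}r).$$

### 6.6. Proof of (M3) for $m+1$

The point is that the errors in the position of $Y_k$ near $S_k$ do not accumulate.

**Lemma 6.2.** *Let $p_0\in S_0\cap\Omega'$, $p_k=G_k(p_0)$ and $r_k=2^{-k}\lambda(p_0)$. There are maps $\psi_k$ on $B(p_k,r_k)$ such that*
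$$Y_k\cap B(p_k,r_k)=\psi_k^{-1}(X^k_{p_k}),$$
*and $p_k+\psi_k-\mathrm{id}$ is $\varepsilon$-small, with constants independent of $k$.*

*Proof.* Let $V_k=T_{p_k}S_k$. We will arrange that
$$\psi_k(p_k)=0,\qquad D\psi_k(p_k)=I\oplus Q_k\ \text{ on }V_k\oplus V_k^\perp,\qquad\|Q_k-I\|\le C\varepsilon. \tag{6.4}$$

Take $\varphi$ and $W$ from (6.1) at $p_0$, and put $\psi=R(W^\circ,X^0_{p_0})(\varphi-\varphi(p_0))$. Its derivative $\Lambda$ at $p_0$ preserves $V_0$. Let $Q_0$ be the map that $\Lambda$ induces on $\mathbb R^N/V_0=V_0^\perp$. The linear map $(I\oplus Q_0)\Lambda^{-1}$ induces the identity on this quotient, so it preserves $X^0_{p_0}$. Take $\psi_0=(I\oplus Q_0)\Lambda^{-1}\psi$.

Now let $\Lambda_k=Dh_k(p_k)$ and $\psi_{k+1}=\Lambda_k\circ\psi_k\circ h_k^{-1}$. This is defined on $B(p_{k+1},r_{k+1})$. By Lemma 6.1(b) it describes $Y_{k+1}$ as required, and $Q_{k+1}$ is conjugate to $Q_k$ by an isometry. So (6.4) holds for all $k$ with the same constant.

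Put $b_{q,k}=r_k^{q-1}\sup\|D^q\psi_k\|$. Then $b_{1,k}\le2+b_{2,k}$. For $q\ge2$ the chain rule gives
$$b_{q,k+1}\le2^{1-q}(1+C\varepsilon)^{q+1}b_{q,k}+C_q\,\varepsilon\sum_{1\le j<q}b_{j,k}.$$
If $\varepsilon_0$ is small, the first coefficient is at most $2/3$ for all $q\ge2$. So $b_{2,k+1}\le\frac34b_{2,k}+C\varepsilon$, which gives $b_{2,k}\le C\varepsilon$. Induction on $q$ gives $b_{q,k}\le C_q\varepsilon$ for all $q\ge2$. With (6.4), this proves the lemma. ∎

Let $x\in\Omega_{m+1}$ with $\mu=\mu(x)>0$. If $\lambda_0(x)<10\mu$, put $k=0$. Otherwise let $k$ be the largest integer with $\lambda_k(x)\ge10\mu$. In both cases $\mu\le\lambda_k(x)<20\mu$.

We claim that $Y_k\cap B(x,\mu)=\varphi^{-1}(W)$, where $\varphi-\mathrm{id}$ is $\varepsilon$-small on $B(x,\mu)$, $W\in\mathscr M_m$, and
$$D_{x,\mu}(E,W)\le C\varepsilon,\qquad\operatorname{dist}(x,L^m(W))\ge\mu/2.$$
In the first case this follows from (6.1) and (6.3). In the second case $\mu=\operatorname{dist}(x,\Sigma)$. By (6.3), the point $p_k\in S_k$ nearest to $x$ satisfies $\big||x-p_k|-\mu\big|\le C\varepsilon\mu$. Apply Lemma 6.2, and take $\varphi=p_k+\psi_k$ and $W=p_k+X^k_{p_k}$. This cone is within $C\varepsilon$ of $Z^k_x$ in $B(x,\mu)$, and its spine is orthogonal to $x-p_k$. The claim follows.

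For $j\ge k+10$ and $y\in B(x,\mu/2)$ we have $\operatorname{dist}(y,\Sigma)\ge10\lambda_j(y)$. By (6.3) and Lemma 6.1(a), $h_j$ is the identity on $B(x,\mu/2)$. So $G(Y_0)$ coincides with $Y_{k+10}$ in this ball. There it is the preimage of $W$ under
$$\varphi\circ h_k^{-1}\circ\dots\circ h_{k+9}^{-1},$$
which differs from the identity by an $\varepsilon$-small map.

This map sends $B(x,300\sigma\mu)=B(x,\rho\mu/4)$ into $B(x,\rho\mu/2)$. In the latter ball, $W$ coincides with a member of $\mathscr M_{m+1}$ by Lemma 2.4. This proves (M3) for $m+1$, and with it Theorem 1.3. ∎

## 7. Two examples

**The order $\varepsilon^2$ is optimal.** This is the classical snowflake example; see the introduction of [DT]. Suppose that $\mathscr M$ contains an $n$-plane with $1\le n<N$, as all the families of [LZ] do.

Take the von Koch curve made with four equal segments and a small angle $\theta$, with one end at the origin, and prolong it by two half-lines. It is $C\theta$-close to a line in every ball centered on it. Its dimension is $\log4/\log(2+2\cos\theta)\ge1+c\theta^2$. Its product $E$ with $\mathbb R^{n-1}$ satisfies (1.1) with $n$-planes and $\varepsilon=C\theta$, and $E\cap B(0,2)$ has dimension at least $n+c\varepsilon^2$.

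The image of an $n$-dimensional set under a $(b,\gamma)$-map has dimension at most $n(1+\gamma)$. So (1.2) forces $\gamma\ge c\varepsilon^2/n$.

**Closedness cannot be dropped.** Let $\mathscr M$ consist of $\emptyset$, the planes of $\mathbb R^3$, and the isometric images of the cone over two distinct tangent circles in $\mathbb S^2$. This family is finite modulo isometries and contains the tangent cones of its members. However, every pair of parallel planes is a limit of its members.

A sufficiently thin Cantor set $K\subset\mathbb R$ is $\varepsilon/2$-close to one or two points in every interval centered on it. This observation is used by Zang [Z] for approximation by parallel planes. Hence $E=K\times\mathbb R^2$, with $0\in K$, satisfies (1.1). But $E\cap B(0,2)$ is not locally connected, while every member of $\mathscr M$ is. So no homeomorphism satisfies (1.2).
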